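\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\renewcommand{\phi}{\varphi}
\newcommand{\hyp}{\operatorname{H}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\di}{\partial_{\infty}}
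\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Incidence and perpendicularity on the boundary at infinity of complex, quaternionic and octonionic hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Both orthogonality axioms in the Buyalo--Schroeder characterization of the boundary of a complex hyperbolic space can be replaced by the condition that an $\R$-circle and a $\C$-circle share at most two points. We also characterize the boundaries of the complex, quaternionic and octonionic hyperbolic spaces, together with their infinite dimensional analogs, among all Ptolemy spaces by two existence axioms.
\end{abstract}

\section{Introduction}

Buyalo and Schroeder \cite{BS3} proved that a compact Ptolemy space with two existence axioms and two orthogonality axioms is the boundary at infinity of a complex hyperbolic space. We strengthen this theorem in two directions. For compact spaces, orthogonality follows from incidence. Conversely, a weak form of orthogonality makes compactness and uniqueness of circles unnecessary, and it covers the other division algebras.

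A {\em M\"obius space} is a set $X$, with at least two points, together with a class of metrics having the same cross-ratios. It is a {\em Ptolemy space} if these metrics satisfy $|xz||yu|\le|xy||zu|+|xu||yz|$. Then every $\om\in X$ is infinitely remote for a metric $|xy|_\om$ of the class, unique up to a factor. We write $X_\om$ for $X\sm\{\om\}$ with this metric.

\subsection{Incidence axioms}

An {\em $\R$-circle} is a subset M\"obius equivalent to $\wh\R=\R\cup\{\infty\}$. A {\em chain} is a subset M\"obius equivalent to $\wh\R^m$ with the metric $\|x-y\|^{1/2}$, for some $1\le m<\infty$. Chains with $m=1$ are {\em $\C$-circles}. The existence axioms (E) of \cite{BS3} are as follows.
\begin{itemize}
\item[($\rm E_\C$)] Any two distinct points lie on exactly one $\C$-circle.
\item[($\rm E_\R$)] If $F$ is a $\C$-circle, $\om\in F$ and $u\notin F$, then exactly one $\R$-circle contains $\om$, $u$ and a second point of $F$.
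\end{itemize}
The orthogonality axioms (O) concern any $\R$-circle $\si$ and $\C$-circle $F$ with common points $o\ne\om$.
\begin{itemize}
\item[($\rm O_\C$)] If $u,v\in\si_\om$ and $|ou|_\om=|ov|_\om$, then $|wu|_\om=|wv|_\om$ for all $w\in F_\om$.
\item[($\rm O_\R$)] If $x,y\in F_\om$ and $|ox|_\om=|oy|_\om$, then $|wx|_\om=|wy|_\om$ for all $w\in\si_\om$.
\end{itemize}
We use two alternatives. The first says only that the second point in ($\rm E_\R$) is unique as well.
\begin{itemize}
\item[(I)] An $\R$-circle and a $\C$-circle share at most two points.
\end{itemize}
The second is a pair of axioms for a family $\cF$ of chains, which need not have a common dimension. Neither axiom asserts uniqueness.
\begin{itemize}
\item[(J)] Joining: any two points lie on a chain of $\cF$.
\item[(P)] Perpendiculars: for $F\in\cF$, $\om\in F$ and $u\notin F$, some $\R$-circle contains $\om$, $u$ and a point $o\in F_\om$ such that $|ow|_\om\le|uw|_\om$ for all $w\in F_\om$.
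\end{itemize}

\subsection{Main results}

Boundaries at infinity always carry the canonical M\"obius structure.

\begin{thm}\label{thm:incidence}
A compact Ptolemy space that satisfies (E) and (I) is M\"obius equivalent to $\di\C\hyp^k$ for some $k\ge1$.
\end{thm}

Axiom (I) is an immediate consequence of ($\rm O_\C$), see \cite[Lemma~3.3]{BS3}, so this contains the main theorem of \cite{BS3}.

In the next statement, $N(\K,V)$ is the extended Heisenberg group over an inner product space $V$, with the Kor\'anyi metric, see sect.~\ref{subsect:model}. For $\K=\C,\bH$ the space $V$ is arbitrary, and for $\K=\bO$ we have $V=\bO$.

\begin{thm}\label{thm:perp}
A Ptolemy space admits a family of chains satisfying (J) and (P) if and only if it is a single chain or is M\"obius equivalent to some $N(\K,V)$. In particular, apart from single chains, the compact examples are $\di\C\hyp^k$, $\di\bH\hyp^k$, $k\ge2$, and $\di\bO\hyp^2$.
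\end{thm}

Compactness, completeness and separability are not assumed here. For the axioms of \cite{BS3} we obtain

\begin{cor}\label{cor:one}
Let $X$ be a Ptolemy space that satisfies (E) with ``exactly one'' weakened to ``at least one'', and either one of ($\rm O_\C$), ($\rm O_\R$). Then $X$ is M\"obius equivalent to some $N(\C,V)$. If some $X_\om$ is complete, then $X$ is compact and M\"obius equivalent to $\di\C\hyp^k$, $k\ge1$.
\end{cor}

\begin{rem}\label{rem:hilbert}
The inequality in (P) cannot be omitted. Indeed, the functions $1_{[0,s]}$ and $-1_{[-s,0]}$, $s\ge0$, together with $\infty$, form a $\C$-circle in $L^2(\R)\cup\{\infty\}$. In this space any two points lie on a $\C$-circle and any three on an $\R$-circle, whereas the latter fails in the spaces of Theorem~\ref{thm:perp}. We do not know whether (I) can be omitted from Theorem~\ref{thm:incidence}.
\end{rem}

The real case is due to Foertsch and Schroeder \cite{FS1}: round spheres are the only compact Ptolemy spaces in which any three points lie on an $\R$-circle. They also show that compactness is essential there, in contrast to Theorem~\ref{thm:perp}. The characterizations in \cite{BS1}, \cite{BS2} and \cite{PS} assume many M\"obius automorphisms. Subsets of real and complex hyperbolic boundaries of any dimension are characterized by means of kernels in \cite{RS}.

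We prove Theorem~\ref{thm:perp} first. A cubic estimate (Proposition~\ref{pro:cubic}) shows that projections to chains are affine. Two invariants of a triple of points then turn out to be symmetric, which gives the Kor\'anyi distance formula (Proposition~\ref{pro:distance}). The Heisenberg group is recovered from it in sect.~\ref{sect:base}.

To prove Theorem~\ref{thm:incidence} we derive (P). In sect.~\ref{sect:continuity} we show that the incidence operations are continuous. In sect.~\ref{sect:affine}, Borsuk's theorem and suitably normalized limits of distance functions give coordinates on $X_\om$ in which the $\R$-circles through $\om$ are straight lines determined by a symplectic form. Uniqueness in ($\rm E_\R$) then forces the $\C$-circles through $\om$ to be vertical.

\tableofcontents

\section{The model spaces}

\subsection{Briefly about Ptolemy spaces}

When $\om$ is fixed we write $|xy|=|xy|_\om$. For $u\in X_\om$ the metric of $X_u$ is
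\begin{equation}\label{eq:inv}
|xy|_u=\frac{|xy|}{|xu||yu|},\qquad |x\om|_u=\frac1{|xu|}.
\end{equation}
In particular, the roles of two points $o$, $\om$ are exchanged by the formulas
\begin{equation}\label{eq:swap}
\frac{|uw|_o}{|u\om|_o}=\frac{|uw|}{|ow|},\qquad
\frac{|\om w|_o}{|u\om|_o}=\frac{|uo|}{|ow|}.
\end{equation}
The $\R$-circles through $\om$ correspond to the isometric copies of $\R$ in $X_\om$, which we call {\em lines}. Points on a common line are {\em collinear}. By the Ptolemy inequality, distance functions are convex along lines. The Busemann function $\lim_{s\to\infty}(|x\,l(s)|-s)$ of a unit speed line $l$ is 1-Lipschitz and has slope $-1$ along $l$. We use Schoenberg's theorem \cite{Sch}: a normed space satisfying the Ptolemy inequality is an inner product space.

\subsection{Axioms (J) and (P) for Heisenberg groups}\label{subsect:model}

Let $V$ be a left vector space over $\K=\C$ or $\bH$ with a positive definite hermitian form $h$, or let $V=\K=\bO$ and $h(z,z')=z\ov{z'}$. We define $N(\K,V)=(V\times\im\K)\cup\{\infty\}$ with the metric
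$$|(z,t)(z',t')|^4=\|z-z'\|^4+\|t'-t+2\im h(z',z)\|^2.$$
The following facts are standard, see \cite{Mo}, \cite{PS}, \cite{FS2}. The space $N(\K,\K^{k-1})$ is the Ptolemy space $\di\K\hyp^k$. The isometry group of $\K\hyp^k$ acts on it 2-transitively by M\"obius maps and permutes the boundaries of $\K$-lines. Those through $\infty$ are the chains $(\{z\}\times\im\K)\cup\{\infty\}$.

Let $\cF$ consist of the boundaries of $\K$-lines. Then (J) holds. For (P) we may assume that $\om=\infty$, $F_\om=\{0\}\times\im\K$ and $u=(z,t)$. The line $\{(sz,t):s\in\R\}$ with $o=(0,t)$ is then as required. A general $N(\K,V)$ is the directed union of finite dimensional ones, compatibly with their chains. So it is also a Ptolemy space with (J) and (P). A single chain $X$ satisfies both axioms with $\cF=\{X\}$.

\section{Perpendiculars to a chain}\label{sect:perp}

In sect.~\ref{sect:perp}--\ref{sect:base} we assume (J), (P) and $X\notin\cF$, and ``chain'' means a member of $\cF$. Fix $\om$. A {\em fiber} is a chain through $\om$ with $\om$ removed. With the squared metric, a fiber is a Euclidean space.

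\subsection{The canonical foliation}\label{subsect:foliation}

\begin{lem}\label{lem:square}
If $x,y$ lie in a fiber $F$, then $|uy|^2\le|ux|^2+|xy|^2$ for all $u\in X_\om$. Busemann functions are constant on fibers.
\end{lem}

\begin{proof}
We may assume $u\notin F$, $x\ne y$. Axiom (P) in $X_y$ gives a point $o$ of the chain with
$$|x\om|_y^2\le|ox|_y^2+|o\om|_y^2\le|ux|_y^2+|u\om|_y^2.$$
By (\ref{eq:inv}) this is the first claim. It implies $|ux|-|uy|\to0$ as $u\to\om$.
\end{proof}

\begin{lem}\label{lem:right}
If a line meets a fiber $F$ at $o$, then for $u$ on the line and $w\in F$,
$$\max\{|uo|,|ow|\}^2\le|uw|^2\le|uo|^2+|ow|^2.$$
\end{lem}

\begin{proof}
A Busemann function of the line is constant on $F$, so $|uw|\ge|uo|$. The same argument in $X_o$ and (\ref{eq:swap}) give $|uw|\ge|ow|$. The upper bound is Lemma~\ref{lem:square}.
\end{proof}

A {\em foot} of $u\notin F$ on $F$ is a point of $F$ collinear with $u$. A point of $F$ is its own foot. Suppose $u\notin F$ lies in a fiber $F'$ and $o$ is a foot of $u$ on $F$. As in \cite[Lemma~6.2]{BS3}, a Busemann function of the line shows that $|uo|$ is the distance between $F$ and $F'$. So distinct fibers are disjoint and equidistant, and the chain through two points is unique.

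We denote the fiber through $x$ by $\ov x$ and the distance between $\ov x$, $\ov y$ by $a(x,y)$. This is a metric on the set $B$ of fibers, the {\em base}, and $a(x,y)=|xy|$ for collinear points.

\subsection{A cubic estimate}

\begin{pro}\label{pro:cubic}
There is an absolute constant $C$ such that, in the situation of Lemma~\ref{lem:right}, $|ow|>C|uo|$ implies
$$0\le|uw|^2-|ow|^2\le C|uo|^3/|ow|.$$
\end{pro}

\begin{proof}
By (\ref{eq:swap}) it suffices to prove $|uw|\le1+O(\de^3)$ when $|uo|=1$ and $\de=|ow|>0$ is small.

Divide the segment $ou$ into $n\ge\de^{-2}$ equal parts by $o=u_0,\dots,u_n=u$. Put $w_0=w$, and let $w_{i+1}$ be a foot of $w_i$ on $\ov u_{i+1}$. Then $|w_iw_{i+1}|=1/n$, and by Lemma~\ref{lem:right},
$$|u_{i+1}w_{i+1}|^2\le|u_{i+1}w_i|^2\le n^{-2}+|u_iw_i|^2.$$
So $v=w_n\in\ov u$ satisfies $|wv|=1$ and $|uv|\le2\de$.

Let $G$ be the chain through $o$, $u$. In $X_o$, the chains $G$ and $F\cup\{\om\}$ give fibers at distance $|u\om|_o=1$. Hence some $w'\in G$ has $|ww'|_o=1$. This means $|ww'|=\de|ow'|\le\de(\de+|ww'|)$, so $|ww'|=O(\de^2)$. Working in $X_u$, we find likewise $v'\in G$ with $|vv'|=O(\de^2)$.

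For $x,x'$ near $o$ and $y,y'$ near $u$ put
$$[x,x';y,y']=\log\frac{|x'y||xy'|}{|xy||x'y'|}.$$
By the Ptolemy inequality this is $O(|xx'||yy'|)$. For four points of $G$ it is $O(|xx'|^2|yy'|^2)$, because the squared metric of $G$ is Ptolemy. Therefore
$$[o,w;u,v]=[w',w;u,v]+[o,w';v',v]+[o,w';u,v']=O(\de^3).$$
The left side equals $\log|uw|+\log|ov|$, and $|ov|\ge1$.
\end{proof}

\begin{cor}\label{cor:foot}
Every $u$ has a unique foot $\mu_F(u)$ on a fiber $F$. It is the only point $o\in F$ with $|ow|\le|uw|$ for all $w\in F$. The map $\mu_F$ is continuous, is affine along lines, and maps every fiber isometrically onto $F$.
\end{cor}

\begin{proof}
Identify $F$ with $\R^m$ and put $w_s=se$ for a unit vector $e$. For any foot $\mu_F(u)$, Proposition~\ref{pro:cubic} gives
\begin{equation}\label{eq:asymp}
|uw_s|^2=s-\ip{\mu_F(u)}e+O(s^{-1/2}),\qquad s\to\infty,
\end{equation}
uniformly for $u$ in bounded sets. This proves uniqueness and continuity. If $|ow_s|\le|uw_s|$ for all $s,e$, then $\ip{o-\mu_F(u)}e\ge0$ for all $e$, so $o=\mu_F(u)$. By (\ref{eq:asymp}), both functions $\ip{\mu_F}{\pm e}$ are concave along lines, hence affine. By Lemma~\ref{lem:square} and (\ref{eq:asymp}), $\mu_F$ does not increase distances on a fiber $F'$. The same holds for its inverse $\mu_{F'}|F$.
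\end{proof}

Any two chains meet a common chain, so all chains have the same dimension $m$.

\subsection{Vertical displacement}

Fix a fiber $F_0=\R^m$ and put
$$t=\mu_{F_0},\qquad T(x,y)=t(\mu_{\ov x}(y))-t(x)\in\R^m.$$
Thus $\|T(x,y)\|=|x\,\mu_{\ov x}(y)|^2$, and $T$ vanishes on collinear pairs.

\begin{pro}\label{pro:T}
The map $T$ is antisymmetric and affine along lines in each variable. It has the form $T(x,y)=t(y)-t(x)+\be(\ov x,\ov y)$, and
\begin{equation}\label{eq:mixed}
\|T(x,y)-T(x',y)-T(x,y')+T(x',y')\|\le2a(x,x')\,a(y,y').
\end{equation}
\end{pro}

\begin{proof}
Let $F,F'$ be fibers at distance $a$. Take $w_s\in F$ as above and $w_s'=\mu_{F'}(w_s)$. By the Ptolemy inequality,
$$\left|\frac{|yw'_s|}{|yw_s|}-\frac{|y'w'_s|}{|y'w_s|}\right|\le\frac{a|yy'|}{|yw_s||y'w_s|}.$$
Multiplying by $2s$ and using (\ref{eq:asymp}), we see that $\mu_F-\mu_F\circ\mu_{F'}:X_\om\to\R^m$ is $2a$-Lipschitz. On any fiber this map is a difference of Euclidean isometries, hence affine, and it grows at most like a square root. So it is constant on fibers.

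Taking $F=F_0$, $F'=\ov x$ shows that $\be$ is well defined. Any two distinct fibers contain a collinear pair, so $\be$ and $T$ are antisymmetric. Affinity follows from Corollary~\ref{cor:foot}. Finally take $F=\ov x$, $F'=\ov{x'}$. Since $t\mu_F-t$ is constant on $F'$, the map $T(x,\cdot)-T(x',\cdot)$ differs by a constant from $t\mu_F-t\mu_F\mu_{F'}$. The latter is $2a$-Lipschitz and constant on fibers, which gives (\ref{eq:mixed}).
\end{proof}

\section{A distance formula}

Let $G\not\ni\om$ be a chain, of diameter $D$ in $X_\om$. Under any M\"obius identification of its squared metric with the unit sphere $S^m\sub\R^{m+1}$, we have
\begin{equation}\label{eq:conf}
|xp|^2=\la(x)\la(p)\|x-p\|
\end{equation}
with a continuous $\la>0$.

\subsection{Opposite points}

For $x\in G$, let $\eta x$ be the foot of $\om$ on $G$ in $X_x$. It is the unique other point of $G$ collinear with $x$ in $X_\om$. So $\eta$ is an involution without fixed points.

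\begin{lem}\label{lem:width}
For $x,y\in G$ we have $|xy|=D$ if and only if $y=\eta x$.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:foot} in $X_x$ and (\ref{eq:inv}), $y=\eta x$ if and only if $|yw|\le|yx|$ for all $w\in G$. This condition is closed, so $\eta$ is continuous. It remains to show that $r(x)=|x\,\eta x|^2=\max_{w\in G}|xw|^2$ is constant. The Ptolemy inequality for the squared metric gives
$$r(x)r(x')\le|x\,\eta x'|^2|x'\eta x|^2+|xx'|^2|\eta x\,\eta x'|^2\le r(x)^2+|xx'|^2|\eta x\,\eta x'|^2,$$
and likewise with $x$, $x'$ exchanged. By (\ref{eq:conf}) and continuity of $\eta$, the function $r$ has zero differential everywhere on $S^m$.
\end{proof}

\begin{lem}\label{lem:center}
For $x,p\in G$ we have $T(x,\eta p)=T(\eta x,p)=-T(x,p)$.
\end{lem}

\begin{proof}
Let $F=\ov x$ and $u=w_s\in F$ with $s$ large. Let $q_s\in G$ be the point opposite to $p$ in $X_u$. Lemma~\ref{lem:width} in $X_u$ gives $|x\,\eta x|_u\le|pq_s|_u$, that is,
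$$\frac{|up||uq_s|}{|ux||u\,\eta x|}\le\frac{|pq_s|}D\le1.$$
The left side tends to 1, so $q_s\to\eta p$ by Lemma~\ref{lem:width}. Squaring and inserting (\ref{eq:asymp}), we get
$$\ip{\mu_F(p)+\mu_F(\eta p)}e\ge\ip{\mu_F(x)+\mu_F(\eta x)}e$$
for all $e$. Hence $T(x,p)+T(x,\eta p)=T(x,x)+T(x,\eta x)=0$. The other equality follows by antisymmetry.
\end{proof}

\subsection{Two invariants of a triple}

For $m=1$ the following formula was obtained from (E) and (O) in \cite[Proposition~5.2]{BS3}.

\begin{pro}\label{pro:distance}
For all $x,y\in X_\om$,
$$|xy|^4=a(x,y)^4+\|T(x,y)\|^2.$$
Moreover, $G$ can be identified with $S^m$ so that $\eta=-\id$ and, for $x,p\in G$,
\begin{equation}\label{eq:round}
a(x,p)=\frac{|xp|^2}{D}=\frac D2\|x-p\|,\qquad\|T(x,p)\|=a(x,p)\,a(\eta x,p).
\end{equation}
\end{pro}

\begin{proof}
To a vertex $\om$ of a triple $\{x,p,\om\}$ not contained in a chain, we attach the numbers
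$$c_\om=\frac{a(x,p)}{|xp|},\qquad s_\om=\frac{\|T(x,p)\|}{|xp|^2},$$
computed in $X_\om$. They depend neither on the scale nor on the order of $x,p$. Let $G$ be the chain through $x,p$. In $X_x$ the foot of $\om$ on $G$ is $\eta x$, so (\ref{eq:inv}) gives
$$c_x=\frac{|xp|}D,\qquad s_x=\frac{|p\,\eta x|^2}{D^2}.$$
Thus $c_x=c_p$. Any two vertices can play the roles of $x,p$, so $c_\om=c_x$ as well. This says that $a(x,p)=|xp|^2/D$.

By Lemma~\ref{lem:center} and (\ref{eq:mixed}),
$$2\|T(x,p)\|=\|T(\eta x,x)-T(p,x)-T(\eta x,p)+T(p,p)\|\le2a(\eta x,p)\,a(x,p).$$
This says $s_\om\le s_x$. Again the vertices are arbitrary, so $s_\om=s_x=s_p$. The first equality is the last formula of (\ref{eq:round}). The second, $|p\,\eta x|=|x\,\eta p|$, says that $\eta$ is an isometry of $G$.

A M\"obius involution of $S^m$ without fixed points is conjugate to $-\id$, since its extension to the hyperbolic ball fixes a point. So we may assume $\eta=-\id$ in (\ref{eq:conf}). As $\eta$ is an isometry, $\la$ is even, and then $D^2=|x\,\eta x|^2=2\la(x)^2$. This proves (\ref{eq:round}), and
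$$c_\om^4+s_\om^2=\tfrac14\bigl(\|x-p\|^2+\|x+p\|^2\bigr)=1.$$
This is the distance formula for points in different fibers. Within a fiber it is trivial.
\end{proof}

\begin{cor}\label{cor:affine}
For every $u\in X_\om$, the functions $|up|^4$, $t(p)$ and $T(u,p)$ of $p\in G=S^m$ are restrictions of affine functions on $\R^{m+1}$.
\end{cor}

\begin{proof}
For $u\in G$ we have $|up|^4=\frac12D^4(1-\ip up)$. Otherwise fix $x\in G$, and let $y$ be the foot of $u$ on $G$ in $X_x$. Then $|up|_x^4=|uy|_x^4+|yp|_x^4$. By (\ref{eq:inv}), $|up|^4$ is a linear combination of $|xp|^4$ and $|yp|^4$. The other claims follow from $\ip{\mu_F(p)}e=\lim(s^2-|pw_s|^4)/2s$.
\end{proof}

\section{Properties of the base}\label{sect:base}

\subsection{The linear structure}

\begin{lem}\label{lem:normed}
The base $B$ is a normed vector space, $\be$ is bilinear and alternating, and $\|\be(z,z')\|\le2\|z\|\|z'\|$.
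\end{lem}

\begin{proof}
Consider the Lipschitz maps $B\to\R^m$ vanishing at $F_0$, normed by half the Lipschitz constant. By (\ref{eq:mixed}), $\iota(z)=\be(z,\cdot)$ is a 1-Lipschitz map of $B$ into this space, and $\iota(F_0)=0$.

Take collinear points $x,y$ in two given fibers, and let $G$ be the chain through them, so that $y=\eta x$. Up to a constant, $\iota(\ov x)-\iota(\ov y)$ is $T(x,\cdot)-T(y,\cdot)$. This map vanishes at $x$, and at $p\in G$ it has norm $2a(x,p)a(y,p)$, by Lemma~\ref{lem:center} and (\ref{eq:round}). Letting $p\to x$ shows that $\iota$ is isometric.

Since $\iota$ is affine along lines, its image contains the straight line through any two of its points. So the image is a linear subspace, with which we identify $B$. Then $\be$ is linear in the first variable and antisymmetric, and the bound is (\ref{eq:mixed}).
\end{proof}

In the coordinates $(\ov x,t(x))$ we now have $X_\om=B\times\R^m$ and
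\begin{equation}\label{eq:coord}
|(z,t)(z',t')|^4=\|z-z'\|^4+\|t'-t+\be(z,z')\|^2.
\end{equation}

\begin{lem}\label{lem:W}
Every unit vector $v\in B$ lies in an $(m+1)$-dimensional Euclidean subspace $W$ such that $\|\be(w,w')\|^2=4(1-\ip w{w'}^2)$ for all unit $w,w'\in W$.
\end{lem}

\begin{proof}
Let $G=S^m$ be the chain through two collinear points over $v$ and $-v$, so $D=2$. By Corollary~\ref{cor:affine}, $\be(z,\ov p)$ is affine in $p\in G$ for every $z$. Since $\iota$ is injective, $p\mapsto\ov p$ extends to an affine map $\R^{m+1}\to B$. It sends an antipodal pair to $\pm v$, so it is linear, and by (\ref{eq:round}) it is isometric. Let $W$ be its image. From $T(p,-p)=0$ we see that the affine function $t|G$ is even, hence constant. So $\be(\ov x,\ov p)=T(x,p)$ on $G$, and (\ref{eq:round}) gives the formula.
\end{proof}

For $e\in\R^m$ define a skew map $J_e:W\to W$ by
\begin{equation}\label{eq:J}
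2\ip{J_ew}{z}=\ip{\be(w,z)}e.
\end{equation}
For unit $w$, the map $\frac12\be(w,\cdot)$ is an isometry from $w^\perp\cap W$ onto $\R^m$. Hence $\|J_ew\|=\|e\|\|w\|$, $J_e^2=-\|e\|^2$, and $W=\R v\oplus\{J_ev:e\in\R^m\}$.

\subsection{The base is Euclidean}

\begin{pro}\label{pro:euclid}
The base is an inner product space, and (\ref{eq:J}) holds for all $w\in W$, $z\in B$.
\end{pro}

\begin{proof}
First we show that every unit $w\in B$ has only one norming functional $w^*$. Such functionals lie below $\psi(z)=\lim_{s\to\infty}(\|z+sw\|-s)$. So it suffices to prove that $f(z)=\psi(z)+\psi(-z)$ vanishes on every subspace $W$ of Lemma~\ref{lem:W}. For $c\in W$ and $u_s=(-c-sw,0)$, formula (\ref{eq:coord}) gives
$$\psi(c+\ov p)=\lim_{s\to\infty}(|u_sp|^4-s^4)/4s^3.$$
By Corollary~\ref{cor:affine}, $\psi(c+\cdot)$ is affine on the unit sphere of $W$. Thus $f(c+z)+f(c-z)$ does not depend on the unit vector $z\in W$. Taking $c=0$ gives $f=\kappa\|\cdot\|$ on $W$. Taking $\|c\|=1$ and comparing $z=c$ with $z\perp c$ gives $2\kappa=2\sqrt2\kappa$. So $\kappa=0$.

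For unit $w\in W$ and unit $e$, the functional $-\frac12\ip{\be(J_ew,\cdot)}e$ has norm at most 1 and equals 1 at $w$, so it is $w^*$. Hence
$$W'=\{z\in B:\ip{\be(w,z)}e=0\text{ for all }w\in W\}$$
is the common kernel of the functionals $w^*$ and does not depend on $e$. So $\be(W,W')=0$. Moreover $B=W\oplus W'$, since $W'$ has codimension at most $m+1$ and $W\cap W'=0$.

For unit $w\in W$ and $0\ne z\in W'$, the plane spanned by $w,z$ embeds isometrically in $X_\om$ by (\ref{eq:coord}). It is Euclidean by Schoenberg's theorem, and $w\perp z$ in it because $w^*(z)=0$. So Pythagoras' formula holds for $W\oplus W'$. The parallelogram law follows for any vector of $B$ and any multiple of $v$, and $v$ was arbitrary. Finally, both sides of (\ref{eq:J}) vanish for $z\in W'$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:perp} and Corollary~\ref{cor:one}}

By Proposition~\ref{pro:euclid}, formula (\ref{eq:J}) defines skew linear maps $J_e:B\to B$. Put $\cK=\R\id\oplus\{J_e\}=\R\oplus\R^m$. Then $\|kz\|=\|k\|\|z\|$ for $k\in\cK$, and every subspace $\cK z$ is $\cK$-invariant. This is the $J^2$-condition of \cite{CDKR}, where the finite dimensional case is classified. We include the short argument, which works in any dimension.

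\begin{proof}[Proof of Theorem~\ref{thm:perp}]
One direction is in sect.~\ref{subsect:model}. For the other, fix a unit vector $v\in B$.

If $B=\cK v$, the product $(kv)\cdot z=kz$ makes $B$ a normed algebra with unit $v$. By Hurwitz's theorem it is $\C$, $\bH$ or $\bO$, and the $J_e$ are the left multiplications by imaginary elements.

Suppose $B\ne\cK v$, and fix $k,k'\in\cK$. For $z\ne0$ there is a unique $\kappa(z)\in\cK$ with $kk'z=\kappa(z)z$. The subspaces $\cK v$ and $(\cK v)^\perp$ are invariant. So for nonzero $z\in\cK v$, $z'\in(\cK v)^\perp$ we get $\kappa(z)=\kappa(z+z')=\kappa(z')$. Hence $kk'\in\cK$. Thus $\cK$ is an associative normed algebra, that is, $\C$ or $\bH$, and $B$ is a left vector space over it.

In both cases $\R^m=\im\K$, and $\ip{h(z',z)}k=\ip{z'}{kz}$ defines the hermitian form on $V=B$. By (\ref{eq:J}), $\be(z,z')=2\im h(z',z)$. So (\ref{eq:coord}) identifies $X$ with $N(\K,V)$. This space is compact exactly when $\dim V<\infty$.
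\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:one}]
Let $\cF$ be the family of all $\C$-circles. We check the inequality in (P) for an $\R$-circle $\si$ through $\om$, $u$ and $o\in F_\om$.

Assume ($\rm O_\C$), and let $v\in\si$ be symmetric to $u$ about $o$. Convexity gives $|ow|\le\frac12(|uw|+|vw|)=|uw|$.

Assume ($\rm O_\R$). The reflection of $F_\om$ in $o$ preserves distances to $u$, so it is an isometry of $F\sub X_u$ whose fixed points are $o,\om$. There is such a reflection for every $\om\in F$. The isometry group of $F\sub X_u$ is therefore an infinite compact group of M\"obius maps of a circle, and it is conjugate to $O(2)$. So $|\cdot|_u^2$ is a multiple of a chordal metric on $F$ in which $o,\om$ are antipodal. Then $|ow|_u\le|o\om|_u$, which is the required inequality.

By Theorem~\ref{thm:perp}, $X=N(\C,V)$, and in its proof any given $\om$ can be sent to $\infty$. If $X_\om$ is complete, so is $V$. If also $\dim V=\infty$, the closed real span of an orthonormal sequence gives an isometric copy of $L^2(\R)$ in $V\times\{0\}$. By Remark~\ref{rem:hilbert} there is then a second $\C$-circle through $(0,0)$ and $\infty$, contrary to sect.~\ref{subsect:foliation}.
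\end{proof}

\section{Continuity of incidence}\label{sect:continuity}

From now on $X$ is compact, satisfies (E) and (I), and is not a single $\C$-circle. The notation of sect.~\ref{sect:perp}--\ref{sect:base} is no longer in force. A $\C$-circle through $\om$ gives a {\em $\C$-line} in $X_\om$. By (I) and ($\rm E_\R$), three distinct points lie on at most one $\R$-circle.

Fix a bounded metric $d$ of the structure. Suppose $\om_i\to\om$ and $x_i\to x\ne\om$. By Arzel\`a--Ascoli, any sequence of $\R$-circles, or of $\C$-circles, through $\om_i,x_i$ subconverges to a circle of the same kind through $\om,x$. Here the circles are parametrized isometrically in the inversions of $d$ at $\om_i$, starting at $x_i$, and convergence is uniform on $\wh\R$. In particular, the $\C$-circle through two points depends continuously on them.

\subsection{Involutions of a $\C$-circle}

For a $\C$-circle $F$ and $u\notin F$, let $\eta_{F,u}(x)$ be the second point of $F$ on the $\R$-circle given by ($\rm E_\R$) for $x\in F$ and $u$. This is an involution of $F$ without fixed points. If $F_i\to F$, $u_i\to u\notin F$ and $F_i\ni x_i\to x$, then
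\begin{equation}\label{eq:closed}
\text{every limit point of }\eta_{F_i,u_i}(x_i)\text{ is }x\text{ or }\eta_{F,u}(x).
\end{equation}

We shall use that two continuous involutions of a circle without fixed points agree somewhere. Indeed, they have increasing lifts to $\R$ whose squares are both $s\mapsto s+1$, so one lift cannot exceed the other everywhere.

\begin{lem}\label{lem:types}
The involution $\eta=\eta_{F,u}$ is either continuous or {\em singular}. The latter means that it agrees with a continuous orientation reversing involution $\rho$ outside the two fixed points of $\rho$, and interchanges these points.
\end{lem}

\begin{proof}
Call $c$ a {\em center} if, on a punctured neighborhood of $c$, $\eta$ agrees with a continuous decreasing involution of an arc that fixes $c$. By (\ref{eq:closed}), $\eta$ is discontinuous at $x$ exactly when $(x,x)$ lies in the closure of its graph. So the discontinuities form a closed set, in which centers are isolated. Let $Z$ be the closed set of the remaining discontinuities.

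Suppose $Z\ne\emptyset$. The sets $\{x:d(x,\eta x)\ge1/n\}$ are closed. By Baire's theorem, $d(x,\eta x)$ has a positive lower bound on a neighborhood in $Z$ of some $z\in Z$. By (\ref{eq:closed}), there are open arcs $z\in U\sub U'$ and $U''\ni\eta z$ such that $U'$, $U''$ have disjoint closures and
$$\eta(U)\sub U'\cup U'',\qquad\eta(U\cap Z)\sub U''.$$
Since $\eta$ is discontinuous at $z$, some component $A$ of $U\sm Z$ has a point with image in $U'$. Points of a small punctured neighborhood of a center in $A$ also have images in $U'$. By connectedness, so do all points of $A$ other than centers. Between two consecutive centers in $A$, $\eta$ would be an increasing involution, hence the identity. So $A$ contains at most one center.

Let $z'\in U\cap Z$ be an end of $A$. As $x\to z'$ in $A$, we have $\eta x\to z'$ by (\ref{eq:closed}). Near $z'$ the map $\eta|A$ is continuous and injective, and as before it cannot be increasing. So $z'$ is a center, a contradiction.

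Thus the only discontinuities are finitely many centers. If $c,c'$ are consecutive centers, $\eta$ maps the arc between them onto an arc with the same ends that leaves $c$ in the opposite direction. The case $c=c'$ would force $\eta c=c$. So $\eta$ interchanges the two arcs of $F\sm\{c,c'\}$, and it is singular.
\end{proof}

\begin{pro}\label{pro:cont}
The point $\eta_{F,u}(x)$ depends continuously on $(F,u,x)$.
\end{pro}

\begin{proof}
Put $\rho=\eta$ when $\eta$ is continuous. We first show that $\rho$ depends continuously on $(F,u)$. Let $(F_i,u_i)\to(F,u)$. Using convergent parametrizations, regard all $\rho_i$ as maps of the standard circle. Pass to a subsequence of constant degree whose graphs have a Hausdorff limit $\Gamma$. The set $\Gamma$ is connected, projects onto the circle, and lies in the union of the diagonal $\Delta$ and the graph of $\eta$. It is not contained in $\Delta$, because each $\rho_i$ sends some point to its antipode.

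If $\eta$ is continuous, its graph is compact and disjoint from $\Delta$, so it equals $\Gamma$. Let $\eta$ be singular. If the $\rho_i$ preserve orientation, then $\Gamma$ contains at most two points of the graph of $\rho$. Then $\Gamma\sm\Delta$ is finite and nonempty, contrary to connectedness. So the $\rho_i$ reverse orientation, $\Gamma$ contains at most two points of $\Delta$, and by connectedness $\Gamma$ is the graph of $\rho$. In both cases $\rho_i\to\rho$ uniformly.

It remains to exclude a singular $\eta_{F,u}$, with centers $c,c'$. Move $u$ towards $c$ along the $\R$-circle through $u,c,c'$, avoiding $c'$. Throughout, $\rho(c')\in\{c,c'\}$, so $\rho(c')=c'$ by continuity. For each position of $u$ we can therefore choose $z$ so that $z$ and $\rho z$ bound an arc of a fixed small length around $c'$. The $\R$-circles through $u,z,\rho z$ subconverge to one that meets $F$ at $c$ and at two other points. This contradicts (I).
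\end{proof}

\subsection{Consequences}

For a $\C$-line $F\sub X_\om$ put $\mu_F(u)=\eta_{F,u}(\om)$ if $u\notin F$, and $\mu_F(u)=u$ otherwise. This is continuous in $(F,u)$ also when $u\in F$. Indeed, let $F_i\to F$ and $F_i\not\ni u_i\to u$. Move $u_i$ by distance 1 along the line joining it to $F_i$. The new points subconverge to a point outside $F$ collinear with $u$, and Proposition~\ref{pro:cont} applies.

Let $H_p$ be the union of the lines through $p$ in $X_\om$. Then $H_p=\mu_F^{-1}(p)$ for the $\C$-line $F\ni p$. So $X_\om$ is connected, and $X_\om\sm H_p$ has two components, the {\em sides} of $H_p$. The map $\mu_F$ sends every $\C$-line $F'$ homeomorphically onto $F$, with inverse $\mu_{F'}|F$.

\begin{lem}\label{lem:stable}
An $\R$-circle $\si$ through distinct $\om,x$ belongs to a continuous family of parametrized $\R$-circles through $\om',x'$, defined for all $(\om',x')$ near $(\om,x)$.
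\end{lem}

\begin{proof}
As in \cite[Lemma~6.5]{BS3}, fix a third point $y\in\si$, and take the line in $X_{\om'}$ that goes from $x'$ to the $\C$-line through $y$. Continuity follows from Proposition~\ref{pro:cont}.
\end{proof}

\begin{lem}\label{lem:cross}
Every neighborhood of $p\in X_\om$ contains a segment of a line with ends on different sides of $H_p$. For every $\ep>0$, all points near $p$ are joined to $p$ by broken lines of length less than $\ep$. In particular, any two points of $X_\om$ are joined by a broken line.
\end{lem}

\begin{proof}
Let $q\to p$ along a line $l$, and let $G$ be the $\C$-circle through $p,q$. Then $G$ shrinks to $p$. Otherwise it subconverges to a $\C$-circle $G'$, and for $u\in l\sm G'$ we get $q=\eta_{G,u}(p)\to\eta_{G',u}(p)\ne p$.

The set $S=H_p\cup\{\om\}$ is the union of all $\R$-circles through $p$ and $\om$, so it is symmetric in these points. In $X_p$, $G$ is a $\C$-line, and hence the two arcs of $G\sm\{p,q\}$ lie in different components of $X\sm S$. The involution $\eta_{G,\om}$ interchanges these arcs. So the segment from $x\in G\sm\{p,q\}$ to $\eta_{G,\om}(x)$ is as required.

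Let $F$ be the $\C$-line through $p$. The image of this segment under $\mu_F$ is a neighborhood of $p$ in $F$. For $y$ near $p$, choose $z,z'$ on the segment with $\mu_F(z)=p$, $\mu_F(z')=\mu_F(y)$. Then $p,z,z',\mu_F(y),y$ is a short broken line.
\end{proof}

\section{Affine functions on $X_\om$}\label{sect:affine}

\subsection{Limits of distance functions}

The next lemma extends an argument used for Busemann functions in \cite{FS1} and \cite[Proposition~6.6]{BS3}. What is new is that the factors $\la_i$ may be unbounded.

\begin{lem}\label{lem:limit}
Let $X_\om\ni w_i\to\om$, and let the functions $f_i(x)=\la_i|w_ix|+\kappa_i$, $\la_i>0$, be uniformly bounded on a nonempty open set. Then a subsequence converges locally uniformly to a function that is affine along every line.
\end{lem}

\begin{proof}
Each $f_i$ is convex along lines. If $x,z,y,w_i$ lie in this order on an $\R$-circle, the Ptolemy equality and $|xy|\le|xz|+|zy|$ give
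\begin{equation}\label{eq:concave}
f_i(z)\ge\frac{|zy|f_i(x)+|xz|f_i(y)}{|xz|+|zy|}.
\end{equation}
Let $U$ be the open set of points near which the sequence is uniformly bounded. Suppose a line $l$ meets $U$, and let $y\in l$. Choose $x,z\in l\cap U$ with $z$ strictly between $x$ and $y$. For any $y_i\to y$, Lemma~\ref{lem:stable} gives lines through $y_i$, and also $\R$-circles through $y_i,w_i$, converging to $l$. Convexity along the former bounds $f_i(y_i)$ from below. Inequality (\ref{eq:concave}) along the latter bounds it from above. This applies to every subsequence, so $y\in U$. By Lemma~\ref{lem:cross}, $U=X_\om$.

By convexity, the $f_i$ are locally uniformly Lipschitz along lines. So they are equicontinuous by Lemma~\ref{lem:cross}. Any limit is convex along lines, and it is concave by (\ref{eq:concave}).
\end{proof}

In particular, Busemann functions are affine along lines. The sum of the two Busemann functions of a line is bounded below. It is therefore constant along every line, and so constant on $X_\om$.

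We use the duality between Busemann and distance functions from \cite{BS2}. If $l$ is a unit speed line in $X_\om$, $x=l(0)$ and $p\ne x$, then (\ref{eq:inv}) gives
$$|l(s)p|_x-|l(s)\om|_x=\frac1{|s|}\Bigl(\frac{|l(s)p|}{|xp|}-1\Bigr).$$
As $s\to\pm0$, the left side tends to the two Busemann functions on $X_x$ of the circle $l\cup\{\om\}$, normalized to vanish at $\om$. Their sum is zero. Denoting the first by $b_l$, we get
\begin{equation}\label{eq:dual}
\frac d{ds}\Big|_{s=0}\log|l(s)p|=b_l(p)-b_l(\om).
\end{equation}
So positive distance functions are differentiable along lines. By convexity, the derivative depends continuously on the parametrized line.

These statements extend to every oriented $\R$-circle through $x$, parametrized as a line in some $X_{\om'}$, with a positive factor independent of $p$ in (\ref{eq:dual}). Indeed, by (\ref{eq:inv}), $\log|\cdot p|_\om$ is $\log|\cdot p|_{\om'}-\log|\cdot\om|_{\om'}$ up to a constant, where the first term is absent if $p=\om'$.

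\subsection{The space of Busemann functions}

Let $\cT_x$ be the linear span of the Busemann functions on $X_x$, modulo constants, normed by the Lipschitz constant.

\begin{pro}\label{pro:tangent}
The space $\cT_x$ has finite dimension. For $\om\ne x$, the map $l\mapsto b_l$ is a bijection from the oriented lines through $x$ in $X_\om$ onto the unit sphere of $\cT_x$.
\end{pro}

\begin{proof}
Suppose $b_l=b_{l'}$. In $X_x$ we get two lines through $\om$ along which one 1-Lipschitz function has slope $-1$. The backward ray of one and the forward ray of the other then form a line. Three points determine an $\R$-circle, so $l=l'$. Let $\Lambda=-\Lambda$ be the set of all $b_l$.

A {\em test map} is a map $\al$ from a neighborhood of $x$ to some $\R^n$ whose components are linear combinations of functions $\log|\cdot p|$, $p\ne x$. By (\ref{eq:dual}), its derivatives at $x$ are given by a linear map $D\al:\cT_x\to\R^n$. Every linear map from a finite dimensional subspace of $\cT_x$ to $\R^n$ is the restriction of some $D\al$. We claim:
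$$\text{if }D\al\text{ has no zero on }\Lambda,\text{ then }\dim\cT_x\le n.$$
The lines through $x$ form a compact set, so such an $\al$ exists, and the claim gives $\dim\cT_x<\infty$. If a unit vector $v$ were missing from $\Lambda$, a surjective $D\al$ with kernel $\R v$ would contradict the claim. So it remains to prove the claim.

By compactness and continuity of derivatives, $\al(z)\ne\al(z')$ for distinct collinear $z,z'$ near $x$. Orient the $\C$-lines $F_y$ through the points $y$ near $x$ continuously, and let $\tau$ be the signed squared distance along them. The maps $\mu$ between these $\C$-lines are increasing, by continuity. So for $y,y'$ near $x$ there is a unique $z\in F_y$ with
$$\tau(y,z)+\tau(y',z')=0,\qquad z'=\mu_{F_{y'}}(z),$$
and $z$ depends continuously on $y,y'$. The map
$$\Theta(y,y')=\bigl(\tau(y,z),\ \al(z')-\al(z)\bigr)\in\R^{n+1}$$
is continuous and antisymmetric, and it vanishes only for $y=y'$.

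Suppose $\dim\cT_x>n$. Choose $n+1$ $\R$-circles through $x$ with linearly independent Busemann functions on $X_x$. By Lemma~\ref{lem:stable}, they extend to continuous families $s\mapsto c_j(y,s)$, $0\le j\le n$, of lines in fixed spaces $X_{\om_j}$, with $c_j(y,0)=y$. Choose a test map $g$ into $\R^{n+1}$ whose derivative along $c_j(x,\cdot)$ at $x$ is the $j$-th basis vector. Let $\Phi_y(\theta)$ be the point reached from $y$ by following $c_0,\dots,c_n$ for the times $\theta_0,\dots,\theta_n$. For a small $r$, all $\|\theta\|\le r$ and all $y$ near $x$,
\begin{equation}\label{eq:cube}
\|g(\Phi_y(\theta))-g(y)-\theta\|\le\tfrac12\|\theta\|,\qquad|y\,\Phi_y(\theta)|\le C\|\theta\|.
\end{equation}
On the sphere $\|\theta\|=r$, the maps $\Theta(\Phi_x(-\la\theta),\Phi_x(\theta))$, $0\le\la\le1$, have no zeros by (\ref{eq:cube}). For $\la=1$ the map is odd, so its degree is odd by Borsuk's theorem. Hence $\theta\mapsto\Theta(y',\Phi_y(\theta))$ has odd degree for $y=y'=x$, and so for all $y,y'$ in a small open neighborhood $U$ of $x$. It therefore vanishes inside the sphere, that is, $y'=\Phi_y(\theta)$ for some $\theta$. By (\ref{eq:cube}), $|yy'|\le2C\|g(y)-g(y')\|$. So $g$ is bi-Lipschitz on $U$. By (\ref{eq:cube}) and Brouwer's theorem, $g(U)$ contains a ball.

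Kirchheim's theorem \cite{Ki} states that a Lipschitz map $f$ from a Euclidean ball to a metric space has, at almost every $\xi$, a seminorm $N$ with
$$|f(\xi')f(\xi'')|=N(\xi'-\xi'')+o(\|\xi'-\xi\|+\|\xi''-\xi\|).$$
Apply it to $f=g^{-1}$. Then $N$ is a norm satisfying the Ptolemy inequality, so it is Euclidean. Rescaling points of the $\C$-line through $f(\xi)$, we obtain in the limit $\xi_0,\dots,\xi_{n+2}\in\R^{n+1}$ with $N(\xi_i-\xi_j)^2=|i-j|$. The $n+2$ vectors $\xi_{i+1}-\xi_i$ are orthonormal, a contradiction. (See \cite{LRW} for general results of this type.)
\end{proof}

Fix $o\in X_\om$, put $B=\cT_\om^*$, and define $\pi=\pi_\om:X_\om\to B$ by $\pi(x)(b)=b(x)-b(o)$. This map is 1-Lipschitz, and it is affine and isometric on lines.

\begin{cor}\label{cor:planes}
For every $p$, the map $\pi:H_p\to B$ is a homeomorphism. Every limit $f$ in Lemma~\ref{lem:limit} is an affine function of $\pi$ on $H_p$.
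\end{cor}

\begin{proof}
By Proposition~\ref{pro:tangent}, $l(s)\mapsto sb_l$ identifies $H_p$ with $\cT_p$. By (\ref{eq:dual}), the slope of $f_i$ at $p$ along $l$ is linear in $b_l$. By convexity these slopes converge to the slope of $f$. So $f$ is affine on $\cT_p$. This applies to Busemann functions, so $\pi$ becomes an affine isometric map $\cT_p\to B$. Hence $\dim\cT_p\le\dim\cT_\om$. By symmetry the dimensions are equal, and the map is bijective. It is proper on $H_p$, and so it is a homeomorphism.
\end{proof}

For a $\C$-line $F=\R$, the map $(\pi,\mu_F):X_\om\to B\times\R$ is thus a proper continuous bijection, hence a homeomorphism. Each $H_p$ is the graph of a function $h_p:B\to\R$. Since collinearity is a closed condition, $h_p(z)$ is continuous in $(p,z)$. We note that
\begin{equation}\label{eq:disjoint}
H_p\cap H_{p'}=\emptyset\quad\text{if }p\ne p'\text{ lie in one fiber of }\pi\text{ or on one }\C\text{-line}.
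\end{equation}
In the first case, a common point $u$ would contradict injectivity of $\pi|H_u$. In the second case it would contradict ($\rm E_\R$) or (I).

\subsection{A vertical coordinate}

\begin{pro}\label{pro:vertical}
There is a continuous function $\phi:X_\om\to\R$ such that $(\pi,\phi)$ is injective and $\phi=P_p\circ\pi$ on each $H_p$, where the $P_p:B\to\R$ are affine and $P_o=0$.
\end{pro}

\begin{proof}
The fibers of $\pi_o$ in $X_o$ are homeomorphic to $\R$. So there are $w_i\to\om$, $w_i\ne\om$, with $\pi_o(w_i)=\pi_o(\om)$. By (\ref{eq:dual}) and convexity, $|w_ix|\ge|w_io|$ for $x\in H_o$.

Fix a $\C$-circle $G\not\ni\om$ and a closed ball $K$ containing $G$ in its interior. For large $i$, the involutions $\eta_{G,\om}$ and $\eta_{G,w_i}$ take a common value $q$ at some point $p$. In $X_p$, both $\om$ and $w_i$ are collinear with $q$, so $\pi_p(w_i)\ne\pi_p(\om)$. By (\ref{eq:dual}) and Proposition~\ref{pro:tangent}, $|w_i\cdot|$ is not constant near $p$. We can therefore normalize $f_i=\la_i(|w_i\cdot|-|w_io|)$ by $\max_K|f_i|=1$.

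Let $\phi\not\equiv0$ be a limit given by Lemma~\ref{lem:limit}. The functions $P_p$ exist by Corollary~\ref{cor:planes}, and they depend continuously on $p$. Since $P_o\ge0$ and $P_o(0)=0$, we have $P_o=0$.

To prove injectivity, fix $p_0$. The function $\phi-P_{p_0}\circ\pi$ is affine along lines. It is not identically zero, since otherwise $P_{p_0}=P_o=0$ and $\phi\equiv0$. By Lemma~\ref{lem:stable}, the interior of its zero set contains every line that it meets. So this interior is empty, by Lemma~\ref{lem:cross}. By the same two lemmas, the lines with points on both sides of $H_{p_0}$ cover a nonempty open set. Hence $\phi\not\equiv P_{p_0}\circ\pi$ on one of them. It meets $H_{p_0}$ at a point $q_0$. Then $P_{q_0}\ne P_{p_0}$, and $h_{q_0}-h_{p_0}$ changes sign.

Let $p,p'$ be near $p_0$, with $\pi(p)=\pi(p')$ and $\phi(p)=\phi(p')$. The point $q\in H_{p'}$ over $\pi(q_0)$ is near $q_0$. So $P_q\ne P_p$, and $h_q-h_p$ changes sign. The set $\{h_q=h_p\}$ separates $B$ and lies in the hyperplane $\{P_q=P_p\}$. It is therefore the whole hyperplane. Since $p'\in H_q$, this hyperplane contains $\pi(p)$, and hence $p=p'$.

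Thus $\phi$ is locally injective on each fiber of $\pi$, and so it is strictly monotone there.
\end{proof}

Let $\ga(p)\in B^*$ be the linear part of $P_p$. By injectivity, $H_p=\{\phi=P_p\circ\pi\}$, and $H_p\cap H_{p'}=\emptyset$ implies $\ga(p)=\ga(p')$. By (\ref{eq:disjoint}), $\ga$ is a function of $z=\pi(p)$ and is constant along $\C$-lines.

Any $z,z'\in B$ have collinear lifts, which gives $(\ga(z)-\ga(z'))(z-z')=0$. Since $\ga(0)=0$, it follows that $\be(z,z')=\ga(z)(z')$ is antisymmetric, hence bilinear. We obtain
\begin{equation}\label{eq:complex}
p'\in H_p\iff\phi(p')-\phi(p)=\be(\pi(p),\pi(p')).
\end{equation}
Also, $\pi(x)-\pi(y)\in\ker\be$ whenever $x,y$ lie on a $\C$-line. Since $\phi$ is not constant, Lemma~\ref{lem:cross} shows that $\be\ne0$.

\begin{lem}\label{lem:kernel}
The form $\be=\be_\om$ is nondegenerate.
\end{lem}

\begin{proof}
A {\em flat} is a subset M\"obius equivalent to $\wh\R^2$. By (\ref{eq:complex}), the points of $H_p$ over $\pi(p)+v$ and $\pi(p)+w$ are collinear exactly when $\be(v,w)=0$. With Schoenberg's theorem, this shows that two distinct lines through $p$, with directions $v,w$, lie in a flat if and only if $\be(v,w)=0$.

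So the direction of an $\R$-circle $\si\ni p,\om$ lies in $\ker\be_\om$ if and only if $\si$ lies in a flat with every other $\R$-circle through $p,\om$. This condition is symmetric in $p,\om$. Hence the property does not depend on $\om\in\si$, and we call such a circle {\em central}.

Suppose $0\ne v\in\ker\be$, and take $w\notin\ker\be$. The corresponding lines through $o$ lie in a flat $\Sigma\cup\{\om\}$, where $\Sigma$ is a Euclidean plane. For $p\in\Sigma$, this flat also gives a Euclidean plane in $X_p$, on which $\pi_p$ is affine. Circles of $\Sigma$ tangent at $p$ become parallel lines there. So centrality of a circle or line of $\Sigma$ through $p$ depends only on its tangent at $p$. Moreover, if two different tangents at $p$ are central, then all are.

The lines of $\Sigma$ parallel to $v$ are central. A round circle in $\Sigma$ touches one of them, so it is central. At a point of this circle where the tangent is not parallel to $v$, all tangents are central. Hence $w\in\ker\be$, a contradiction.
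\end{proof}

\subsection{Proof of Theorem~\ref{thm:incidence}}

If $X$ is a $\C$-circle, then $X=\di\C\hyp^1$. Otherwise, by Lemma~\ref{lem:kernel}, $\pi_\om$ is constant on $\C$-lines for every $\om$. This means that all Busemann functions are constant on $\C$-lines. The proof of the lower bound in Lemma~\ref{lem:right} uses only this fact. So the circles given by ($\rm E_\R$) satisfy the inequality in (P). By Theorem~\ref{thm:perp} with $m=1$, $X=N(\C,V)$, and $\dim V<\infty$ because $X$ is compact. \qed

\end{document}
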